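# The Poincaré Problem for Meromorphic Functions on a Banach Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a meromorphic function on a complex Banach space need not be a quotient of two entire functions. There are counterexamples on a reflexive space of density $\aleph_1$, on the dual of $\ell^\infty$, and on the compact operators of a nonseparable Hilbert space. On the other hand, on every Banach space a meromorphic function of finite order is a quotient of relatively prime entire functions of finite order. This is sharp, since the growth of the reflexive example can be kept below any prescribed superpolynomial rate. Under the same growth restriction, there is a meromorphic function on $\ell^2$ which is not a quotient of entire functions bounded on bounded sets.

## 1. Introduction

Let $X$ be a complex Banach space, and let $m$ be a meromorphic function on $X$, so that near each point $m$ is a quotient of two analytic functions. The Poincaré problem asks whether $m$ is a quotient of two entire functions. The answer is affirmative on $\mathbf C^2$ by Poincaré [Po], and on $\mathbf C^n$ by Cousin [Co]. In infinite dimensions, affirmative answers follow from the vanishing theorems of Lempert [Le1, Le2] for spaces with a countable unconditional basis. The most general result we know comes from Patyi's theorem [Pa, Theorem 1.4(d)]: on a separable Banach space with the bounded approximation property, every holomorphic vector bundle is trivial. Applied to the line bundle of the poles of $m$, this solves the problem on such spaces. To our knowledge, no counterexample was known on any Banach space. We show that the answer in general is negative, and we find the rate of growth at which it changes.

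Other classical theorems are known to fail in nonseparable spaces (see the remarks in [LP]). Josefson's counterexample to the Levi problem [Jo] rests on the fact that an analytic function on a ball of $c_0(\Gamma)$ depends on only countably many coordinates. The meromorphic Levi problem was subsequently studied by Aurich [Au]. The same fact shows that, for uncountable $\Gamma$, no nonzero entire function vanishes on all the hyperplanes $x_\gamma=1$. This does not decide the Poincaré problem. Those hyperplanes are not the poles of a meromorphic function, and we shall see that every meromorphic function on $c_0(\Gamma)$ *is* a quotient. Even in $\mathbf C^n$, the Poincaré problem is solvable on every domain, whether or not the Cousin problems are [KS].

Our construction combines Josefson's idea with a second family of coordinates, which supplies the residues. The model is
$$
m(x,y)=\sum_{\gamma\in\Gamma}\frac{y_\gamma^2}{1-x_\gamma},\qquad (x,y)\in c_0(\Gamma)\oplus\ell^2(\Gamma).
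$$
At any one point only countably many terms are nonzero, yet a denominator would have to cancel all the poles at once.

Sections 2 and 3 treat series of this kind and the biorthogonal systems from which they are formed. The counterexamples are in Section 4. In Section 5 we construct canonical products on an arbitrary Banach space and solve the problem for functions of finite order. Section 6 contains the example on $\ell^2$. In Section 7 we give two further positive results and say what is left open, notably the case of infinite order on separable spaces without the bounded approximation property.

We refer to [Mu] for analytic functions on Banach spaces, and to [Ra] for their local theory. Polynomials are continuous, and $B(a,r)$ is the open ball with center $a$ and radius $r$. Throughout, $\omega:[1,\infty)\to[1,\infty)$ is an arbitrary fixed function such that $\omega(r)/r^k\to\infty$ as $r\to\infty$, for every $k$.

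## 2. Series of simple fractions

We use three local facts from [Ra].

- The Weierstrass preparation and division theorems hold in Banach spaces.
- The ring of analytic germs at a point is factorial.
- Two analytic functions which are relatively prime at a point are relatively prime at all nearby points.

A *divisor* $D$ is given by local analytic functions, with no zero germs, which differ on overlaps by nonvanishing analytic factors. Their zeros form the *support* of $D$. The divisor is *principal* if one entire function defines it.

A meromorphic function can be written locally as $m=f/g$, with $f$ and $g$ relatively prime at every point. The functions $g$ define the *polar divisor* of $m$. If an entire function $G$ defines this divisor, then $F=Gm$ is entire and is everywhere relatively prime to $G$.

Suppose $0$ is not in the support of $D$, and let $x\in X$. The set of $\lambda\in\mathbf C$ near which a local defining function $g(\lambda x)$ vanishes identically is open and closed, and it omits $0$. It is therefore empty, and $\lambda\mapsto\lambda x$ pulls $D$ back to a divisor on $\mathbf C$. In particular, if $m$ is analytic at $0$, then $m_x(\lambda)=m(\lambda x)$ is meromorphic on $\mathbf C$.

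We measure the growth of $m$ by
$$
T_m(r)=\sup_{\|x\|\le r}T(1,m_x),
$$
where $T$ is the Nevanlinna characteristic. Note that $T(s,m_x)=T(1,m_{sx})$. If $F$ and $G$ are analytic on the closed unit disk and $G(0)=1$, then Jensen's formula gives
$$
T(1,F/G)\le\log\max(\|F\|_\infty,\|G\|_\infty). \tag{2.1}
$$

We say that $m$ is *unbounded at* $p$ if there are points of analyticity $p_i\to p$ with $m(p_i)\to\infty$. The set of such $p$ is closed. Suppose that
$$
g_nm^n+\cdots+g_1m+g_0=0,\qquad n\ge1, \tag{2.2}
$$
with analytic coefficients. Dividing by $m^n$, we see that $g_n$ vanishes wherever $m$ is unbounded. The case $n=1$ says this of any denominator of $m$.

**2.1 Lemma.** *Let $\{\phi_\gamma\}_{\gamma\in\Gamma}$ be distinct nonzero elements of $X^*$ such that $(\phi_\gamma(x))\in c_0(\Gamma)$ for every $x$. Let $Q_\gamma$ be nonzero homogeneous polynomials of a fixed degree $d\ge0$, with $\sum|Q_\gamma(x)|\le\|x\|^d$. Then*
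$$
m=\sum_{\gamma\in\Gamma}\frac{Q_\gamma}{1-\phi_\gamma} \tag{2.3}
$$
*is meromorphic on $X$, analytic at $0$, and unbounded at every point of each hyperplane $Z_\gamma=\{\phi_\gamma=1\}$.*

*Suppose further that for $r\ge1$ and $\|x\|\le r$,*
$$
\#\{\gamma:|\phi_\gamma(x)|\ge1/2\}\le Cr^2+\omega(r)/r. \tag{2.4}
$$
*Then $T_m(r)=O(\omega(r))$.*

*Proof.* By uniform boundedness, $M=\sup\|\phi_\gamma\|$ is finite. Given $a\in X$, let $J$ be the finite set of indices with $|\phi_\gamma(a)|\ge1/4$. On $B(a,1/(4M))$ we have $|\phi_\gamma|\le1/2$ for $\gamma\notin J$. There the sum over $\gamma\notin J$ converges absolutely, and its partial sums are uniformly bounded, so it is analytic. Thus $m$ is meromorphic. If $a=0$, then $J$ is empty.

The other hyperplanes form a locally finite family, and each meets $Z_\gamma$ in a relatively nowhere dense set. The zeros of $Q_\gamma$ are also nowhere dense in $Z_\gamma$, since otherwise $Q_\gamma$ would vanish on an open cone. At the remaining points of $Z_\gamma$, exactly one term of (2.3) has a pole. So $m$ is unbounded on a dense subset of $Z_\gamma$, hence on all of it.

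Now let $\|x\|\le r$, where $r\ge1$, and let $n$ be the number of indices in (2.4). Put $G(\lambda)=\prod(1-\lambda\phi_\gamma(x))$, the product being over these indices. Then $G$ and $Gm_x$ are analytic on the closed unit disk, and both are bounded there by $2r^d(1+Mr)^n$. By (2.1),
$$
T(1,m_x)\le n\log(1+Mr)+\log(2r^d).
$$
By (2.4), the right side is $O(\omega(r))$. $\square$

## 3. Polynomially negligible families

We call a family $\{e_\gamma\}_{\gamma\in\Gamma}$ in $X$ *negligible* if $\Gamma$ is uncountable and each homogeneous polynomial of positive degree vanishes at all but countably many $e_\gamma$.

**3.1 Lemma.** *Let $\{e_\gamma\}$ be negligible, with $\|e_\gamma\|\le1$. If $g$ is analytic on $B(b,\rho)$, where $\rho>1$, then $g(b+e_\gamma)=g(b)$ for all but countably many $\gamma$.*

*Proof.* The Taylor series of $g$ at $b$ converges at each point of the ball. Discard the countably many indices at which some term of positive degree is nonzero. $\square$

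The next lemma gives two tests for negligibility. The first goes back to Pełczyński [Pe], and we prove it by the averaging method of Aron and Globevnik [AG].

**3.2 Lemma.** *Let $\Gamma$ be uncountable. Each of the following conditions implies that $\{e_\gamma\}$ is negligible.*

(i) *For arbitrarily large $k$ there is a constant $c_k$ such that $\|\sum_{\gamma\in J}\zeta_\gamma e_\gamma\|\le c_k|J|^{1/k}$ whenever $J$ is finite and $|\zeta_\gamma|=1$.*

(ii) *The $e_\gamma$ lie in a subspace isometric to some $L^1(\mu)$, and $e_{\gamma_i}\to0$ weakly for every sequence of distinct indices.*

*Proof.* Let $P$ be homogeneous of degree $d\ge1$, and let $\varepsilon>0$. It suffices to show that $|P(e_\gamma)|\ge\varepsilon$ for only finitely many $\gamma$.

Assume (i), and let $J$ be a finite set of such indices. After multiplying the vectors by unimodular scalars, we may suppose that $P(e_\gamma)\ge\varepsilon$ on $J$. Let the $\zeta_\gamma$ be independent and uniformly distributed over the $d$th roots of unity. Among the monomials of degree $d$ in the $\zeta_\gamma$, only the pure powers have nonzero mean. Hence
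$$
\varepsilon|J|\le\sum_{\gamma\in J}P(e_\gamma)=\mathbf E\,P\Big(\sum_{\gamma\in J}\zeta_\gamma e_\gamma\Big)\le\|P\|\,c_k^d\,|J|^{d/k}.
$$
Taking $k>d$, we obtain a bound on $|J|$.

In case (ii), recall that $L^1(\mu)$ has the Dunford–Pettis property. By Ryan's theorem [Ry], every polynomial on a space with this property is weakly sequentially continuous. So $P(e_{\gamma_i})\to0$ along any sequence of distinct indices. $\square$

We next need a reflexive space whose coordinate vectors are negligible, but in which a vector has few large coordinates.

**3.3 Lemma.** *Let $|\Gamma|=\aleph_1$. There is a reflexive space $E$ of density $\aleph_1$, continuously included in $c_0(\Gamma)$, with the following properties. The coordinate vectors $e_\gamma$ have norm at most $1$ and form a negligible family. The coordinate functionals satisfy (2.4).*

*Proof.* For $k\ge3$, choose $r_k\ge1$ so that
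$$
r^k\le2^{-k}\omega(r)/r,\qquad r\ge r_k.
$$
Put $c_k=2^kr_k$ for $k\ge3$, and $c_2=1$. Let $W$ be the space of sequences $(x_k)_{k\ge2}$ with $x_k\in\ell^k(\Gamma)$ and
$$
\|(x_k)\|^2=\sum c_k^2\|x_k\|_k^2<\infty.
$$
This is an $\ell^2$-sum of reflexive spaces, so it is reflexive.

Since $\sum c_k^{-2}<\infty$, the map $(x_k)\mapsto\sum x_k$ is bounded from $W$ to $c_0(\Gamma)$. Let $E$ be its range, with the quotient norm. Then $E$ is reflexive and has density $\aleph_1$. Moreover $\|x\|_E\le c_k\|x\|_k$ for each $k$. Thus $\|e_\gamma\|\le1$, and Lemma 3.2(i) applies.

Suppose $\|x\|_E\le r$, where $r\ge1$. By reflexivity the quotient norm is attained, so $x=\sum x_k$ with $\|x_k\|_k\le r/c_k$. If $|x(\gamma)|\ge1/2$, then $|x_k(\gamma)|\ge2^{-k}$ for some $k\ge2$. For fixed $k$, the number of such $\gamma$ is at most $(2^kr/c_k)^k$.

For $k=2$ this bound is $16r^2$. For $k\ge3$ it is $(r/r_k)^k$, so there are no such $\gamma$ if $r<r_k$, and at most $2^{-k}\omega(r)/r$ of them otherwise. Summing over $k$ gives (2.4). $\square$

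## 4. Meromorphic functions which are not quotients

The series of Section 2 has no denominator when its functionals are biorthogonal to a negligible family. In fact, it satisfies no algebraic equation with analytic coefficients.

**4.1 Theorem.** *Let $\phi_\gamma$ and $Q_\gamma$ be as in Lemma 2.1. Suppose there is a negligible family $\{e_\gamma\}$ with $\|e_\gamma\|\le1$ and $\phi_\gamma(e_\gamma)=1$. Then on any ball of radius greater than $1$, the function (2.3) is not a quotient of two analytic functions, and it satisfies no equation (2.2) with $g_n\not\equiv0$.*

*Proof.* Suppose (2.2) holds on $B(a,r)$, where $r>1$, and write $g=g_n$. By Lemma 2.1, $g$ vanishes on each set $Z_\gamma\cap B(a,r)$.

Fix $b\in B(a,r-1)$. Then $g$ is analytic on a ball about $b$ of radius greater than $1$. For all but countably many $\gamma$ we have $\phi_\gamma(b)=0$, since $(\phi_\gamma(b))\in c_0(\Gamma)$. For all but countably many $\gamma$ we also have $g(b+e_\gamma)=g(b)$, by Lemma 3.1.

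Choose an index with both properties. Then $b+e_\gamma\in Z_\gamma$, so $g(b)=0$. Thus $g$ vanishes on an open set, and hence identically. $\square$

**4.2 Theorem.** *There are a reflexive Banach space $X$ of density $\aleph_1$ and a meromorphic function $m$ on $X$, analytic at $0$ and satisfying $T_m(r)=O(\omega(r))$, such that $m$ is not a quotient of entire functions. More precisely, $m$ is transcendental over the analytic functions on every ball of radius greater than $1$.*

*Proof.* Let $X$ be the $\ell^2$-sum of $\ell^2(\Gamma)$ and the space $E$ of Lemma 3.3. For $x\in E$ and $y\in\ell^2(\Gamma)$, put
$$
\phi_\gamma(x,y)=x(\gamma),\qquad Q_\gamma(x,y)=y(\gamma)^2.
$$
Apply Lemma 2.1 and Theorem 4.1, using the coordinate vectors of $E$. $\square$

Every nonempty open set contains a ball, so translation and dilation give the following.

**4.3 Corollary.** *On each nonempty connected open subset of this space $X$, there is a meromorphic function which is not a quotient of two analytic functions.*

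Theorem 4.1 applies in the same way to the model in the introduction. It also applies to a classical dual space.

**4.4 Theorem.** *There is a meromorphic function on $(\ell^\infty)^*$ which is not a quotient of entire functions.*

*Proof.* Identify $(\ell^\infty)^*$ with the space of regular Borel measures on $\beta\mathbf N$, and let $|\Gamma|=\aleph_1$. The compact group $\{-1,1\}^\Gamma$ is separable, so it is a continuous image of $\beta\mathbf N$. Choose a probability measure $\mu$ on $\beta\mathbf N$ whose image is Haar measure. The coordinates of the group pull back to unimodular functions $\chi_\gamma$ which are orthonormal in $L^2(\mu)$.

Let $\nu'$ denote the density of the part of $\nu$ which is absolutely continuous with respect to $\mu$. Choose distinct points $p_\gamma\in\beta\mathbf N$, and define
$$
e_\gamma=\chi_\gamma\mu,\qquad \phi_\gamma(\nu)=\int\chi_\gamma\nu'\,d\mu,\qquad Q_\gamma(\nu)=\nu(\{p_\gamma\}).
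$$
Then $\|e_\gamma\|=1$, the system $e_\gamma,\phi_\gamma$ is biorthogonal, and $\sum|Q_\gamma(\nu)|\le\|\nu\|$.

Bessel's inequality and the density of $L^2(\mu)$ in $L^1(\mu)$ show that $(\phi_\gamma(\nu))\in c_0(\Gamma)$. Bessel's inequality also shows that every sequence of distinct $\chi_\gamma$ tends weakly to $0$ in $L^1(\mu)$. By Lemma 3.2(ii) the family $\{e_\gamma\}$ is negligible, and Theorem 4.1 applies. $\square$

Our last example is a matrix entry of the resolvent. Let $K(H)$ be the space of compact operators on a Hilbert space $H$, and fix a unit vector $u\in H$.

**4.5 Theorem.** *The function $m(T)=\langle(I-T)^{-1}u,u\rangle$ is meromorphic on $K(H)$. It is a quotient of entire functions if and only if $H$ is separable.*

*Proof.* Given $T_0$, choose an operator $F$ of finite rank with $\|T_0-F\|<1/2$, and let $V$ be its range. For $T$ near $T_0$, put $R=(I-T+F)^{-1}$. Then $I-T=(I-FR)R^{-1}$, so
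$$
(I-T)^{-1}=R\big[I+(I_V-FR|_V)^{-1}FR\big]
$$
whenever $\det(I_V-FR|_V)\ne0$. This determinant is analytic in $T$. It is not identically zero, because $I-\lambda T_0$ is invertible for $\lambda\ne1$ near $1$. By Cramer's rule, $m$ is meromorphic.

If $H$ is separable, then $K(H)$ has a Schauder basis, and $m$ is a quotient by Patyi's theorem.

Suppose $H$ is not separable, and let $g$ and $gm$ be entire. Take an uncountable orthonormal family $\{\xi_\gamma\}$, and let $P_\gamma$ be the orthogonal projection onto $\mathbf C\xi_\gamma$. These projections are negligible by Lemma 3.2(i).

Fix $A\in K(H)$ with $\|A\|<1$. Since $A$ and $A^*$ have separable ranges, Lemma 3.1 provides an index $\gamma$ such that
$$
A\xi_\gamma=A^*\xi_\gamma=0,\qquad g(A+P_\gamma)=g(A).
$$
For any unitary $U$ and $t\ne1$,
$$
m\big(U^*(A+tP_\gamma)U\big)=\langle(I-A)^{-1}Uu,Uu\rangle+\frac{t}{1-t}\,|\langle Uu,\xi_\gamma\rangle|^2.
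$$
There are unitaries arbitrarily close to $I$ with $\langle Uu,\xi_\gamma\rangle\ne0$. So $m$ is unbounded at $A+P_\gamma$, and $g(A)=0$. Hence $g\equiv0$. $\square$

The proof shows that, for nonseparable $H$, no nonzero entire function on $K(H)$ vanishes at every operator having $1$ as an eigenvalue. Thus the regularized Fredholm determinants of the Schatten classes [Si] have no counterpart on $K(H)$.

## 5. Canonical products on a Banach space

We now show that the growth in Theorem 4.2 cannot be made polynomial. In $\mathbf C^n$, canonical functions for divisors of finite order were constructed by Kneser, Stoll and Lelong; see [St, Ll, Ku]. We follow the classical method of forming a Weierstrass product on each line through the origin. The argument below requires neither separability nor any approximation property.

Let $D$ be a divisor on $X$ whose support omits $0$. Denote by $w_j(x)$ the reciprocals of the points of its pullback under $\lambda\mapsto\lambda x$, repeated according to multiplicity. They form a finite sequence or a sequence tending to $0$. For $t\ne0$, replacing $x$ by $tx$ multiplies them all by $t$.

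**5.1 Lemma.** *Suppose no $w_j(x_0)$ lies on the circle $|w|=\varepsilon$. Then for $x$ near $x_0$, none of the $w_j(x)$ lies on this circle, and*
$$
p(x,w)=\prod_{|w_j(x)|>\varepsilon}(w-w_j(x))
$$
*is a polynomial in $w$ of constant degree, with coefficients analytic in $x$. If $\varepsilon<1$, then $p(x,1)$ defines $D$ near $x_0$.*

*Proof.* At $x_0$, the pullback has finitely many points in the disk $|\lambda|\le1/\varepsilon$, and none is at $0$ or on the boundary. At each of them, apply the preparation theorem in the variable $\lambda$ to $g(\lambda x)$, where $g$ defines $D$ locally. By compactness, no other points enter the closed disk when $x$ is near $x_0$.

Multiply the resulting Weierstrass polynomials and divide by the constant term. This gives $\prod_{|w_j|>\varepsilon}(1-\lambda w_j(x))$, which therefore has analytic coefficients. Locally in the disk, it agrees with $g(\lambda x)$ up to a nonvanishing analytic factor. For the last assertion, set $\lambda=1$. $\square$

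**5.2 Lemma.** *If $v$ is continuous and subharmonic on $\mathbf C$ and vanishes near $0$, then $\sum_jv(w_j(x))$ is continuous and plurisubharmonic on $X$.*

*Proof.* Fix $x_0$, and choose $\varepsilon$ as in Lemma 5.1, so small that $v=0$ for $|w|\le\varepsilon$. Near $x_0$ the sum runs over the roots of $p(x,\cdot)$, so it is continuous.

On a large disk, write $v(w)=\int\log|w-z|\,d\mu(z)+\operatorname{Re}h(w)$, with $\mu\ge0$ and $h$ analytic. The sum is then
$$
\int\log|p(x,z)|\,d\mu(z)+\operatorname{Re}\sum_{|w_j|>\varepsilon}h(w_j(x)).
$$
The last sum is analytic in $x$ by the residue theorem, and the assertion follows. $\square$

In particular, the counting function
$$
N(x)=\sum_j\log^+|w_j(x)|
$$
is continuous and plurisubharmonic. It is also *circled*, meaning that $N(\zeta x)=N(x)$ for $|\zeta|=1$. The next lemma is an elementary relative of the growth estimates of Sibony and Wong [SW].

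**5.3 Lemma.** *Let $u\ge0$ be continuous, plurisubharmonic and circled on $X$. Suppose that for each $x$ in a nonmeager set, $u(rx)$ grows at most polynomially in $r$. Then $u(x)\le C(1+\|x\|)^k$ on $X$, for some $C$ and $k$.*

*Proof.* The sets $\{x:u(rx)\le kr^k\text{ for all }r\ge1\}$, $k\in\mathbf N$, are closed, and their union is nonmeager. So one of them contains a ball $B(a,\delta)$.

Let $\|x\|<\delta$ and $r\ge1$. The function $\zeta\mapsto u(r(x+\zeta a))$ is subharmonic. For $|\zeta|=1$ it equals $u(r(a+\bar\zeta x))$, which is at most $kr^k$. The maximum principle gives $u(rx)\le kr^k$, and the estimate follows. $\square$

**5.4 Theorem.** *Suppose $N(x)\le C(1+\|x\|)^k$ for an integer $k\ge1$. Then*
$$
G(x)=\prod_jE_k(w_j(x)),\qquad E_k(w)=(1-w)\exp\Big(w+\cdots+\frac{w^k}{k}\Big),
$$
*is an entire function which defines $D$. It satisfies $|G(x)|\le\exp(C'\|x\|^{k+1})$.*

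*Proof.* Let $x$ range over a fixed ball, and let $0<\varepsilon\le1$. The number of $j$ with $|w_j(x)|\ge\varepsilon$ is at most $N(ex/\varepsilon)\le C_1\varepsilon^{-k}$. Summing over dyadic annuli, we obtain
$$
\sum_{|w_j(x)|<\varepsilon}|w_j(x)|^n\le2^{k+1}C_1\varepsilon^{n-k},\qquad n>k. \tag{5.1}
$$
The main point is to show that $s_n(x)=\sum_jw_j(x)^n$ is analytic for $n>k$.

Fix such an $n$ and a unimodular $c$. Choose $A$ with $A\log2>2^n$, and put
$$
v_0(w)=\operatorname{Re}(cw^n)+A\log|w|.
$$
Define $v=\max(v_0,0)$ for $|w|\le2$, and $v=v_0$ for $|w|\ge2$. Since $v_0>0$ near the circle $|w|=2$, the function $v$ is continuous and subharmonic. It vanishes near $0$, and
$$
|v(w)-\operatorname{Re}(cw^n)|\le C_2\big(\min(|w|^n,1)+\log^+|w|\big).
$$
Together with (5.1) and the bound on $N$, this gives
$$
\sum_j\varepsilon^nv\big(w_j(x)/\varepsilon\big)=\operatorname{Re}(c\,s_n(x))+O(\varepsilon^{n-k}),
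$$
uniformly on the ball.

Let $\varepsilon\to0$. By Lemma 5.2, $\operatorname{Re}(cs_n)$ is continuous and plurisubharmonic. This holds for every $c$, so the real and imaginary parts of $s_n$ are pluriharmonic. On each finite dimensional subspace we can therefore write $s_n=h_1+\bar h_2$, with $h_1,h_2$ entire. Since $s_n(tx)=t^ns_n(x)$, it coincides there with the Taylor term of $h_1$ of degree $n$. Being continuous, $s_n$ is analytic on $X$.

Now fix $x_0$, and choose $\varepsilon<1/2$ as in Lemma 5.1. Near $x_0$, the sums $t_n=\sum_{|w_j|>\varepsilon}w_j^n$ are analytic, and
$$
G(x)=p(x,1)\exp\Big(\sum_{n\le k}\frac{t_n(x)}{n}-\sum_{n>k}\frac{s_n(x)-t_n(x)}{n}\Big).
$$
The series converges uniformly by (5.1). So $G$ is analytic near $x_0$ and defines $D$ there.

For $\|x\|\le1$, the $w_j(x)$ are bounded by the reciprocal of the distance from $0$ to the support of $D$. Hence $\sum|w_j(x)|^{k+1}$ is bounded on the unit ball, by (5.1) and the counting estimate preceding it. The growth estimate follows by homogeneity from the standard inequality $\log|E_k(w)|\le C_3|w|^{k+1}$. $\square$

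To pass from divisors to functions, we must allow for cancellation between zeros and poles on a line.

**5.5 Lemma.** *Let $m$ be meromorphic on $X$ and analytic at $0$, with polar divisor $D$. For $x$ outside a meager set, the polar divisor of $m_x$ is the pullback of $D$.*

*Proof.* Let $S$ be the closed set where the relatively prime local numerator and denominator of $m$ both vanish. The conclusion holds whenever $\mathbf Cx$ misses $S$. It thus suffices to show that, for each $R$, the closed set
$$
\{x:\lambda x\in S\text{ for some }|\lambda|\le R\}
$$
has empty interior.

Suppose it contains a nonempty open set $U$. Shrinking $U$, we may assume that Lemma 5.1 applies on $U$ with some $\varepsilon<1/R$. Shrink $U$ again, about a point where $p(x,\cdot)$ has the largest number of distinct roots. These roots are then analytic functions $w_j(x)$ on $U$.

The finitely many relatively closed sets $\{x:x/w_j(x)\in S\}$ cover $U$, so one of them has an interior point $x_1$. For that root, put
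$$
c=w_j(x_1),\qquad y_1=x_1/c,\qquad h(y)=w_j(cy)-c.
$$
For $t$ near $1$ we have $h(ty_1)=c(t-1)$. So $h(y_1)=0$ and $dh(y_1)\ne0$.

Near $y_1$, every zero $y$ of $h$ has the form $x/w_j(x)$ with $x=cy$, and therefore lies in $S$. Thus $h$ divides both the numerator and the denominator at $y_1$. This is a contradiction. $\square$

**5.6 Theorem.** *Let $m$ be a meromorphic function on an arbitrary complex Banach space, analytic at $0$. Suppose $m_x$ has finite order for each $x$ in a nonmeager set. Then $m=F/G$, where $F$ and $G$ are entire, are relatively prime at every point, and satisfy*
$$
|F(x)|+|G(x)|\le\exp\big(C(1+\|x\|)^k\big)
$$
*for some $C$ and $k$.*

*Proof.* Let $N$ be the counting function of the polar divisor. By Lemma 5.5, $N(rx)\le T(r,m_x)$ for $x$ outside a meager set. So Lemma 5.3 applies to $N$, and Theorem 5.4 provides $G$. Put $F=Gm$.

To estimate $F$, consider the continuous circled plurisubharmonic function
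$$
u(x)=\frac1{2\pi}\int_0^{2\pi}\log^+|F(e^{i\theta}x)|\,d\theta.
$$
We have
$$
u(rx)\le T(r,m_x)+C'r^{k'}\|x\|^{k'}
$$
for suitable $C'$ and $k'$, so Lemma 5.3 applies to $u$ as well. Finally, the Poisson integral gives $\log^+|F(x)|\le3u(2x)$. $\square$

Thus a polynomial bound on $T_m$ guarantees a quotient representation on every Banach space. By Theorem 4.2, no bound which outgrows every polynomial does so.

## 6. Denominators of bounded type on Hilbert space

An entire function is of *bounded type* if it is bounded on bounded sets. If $m=F/G$ with $F$ and $G$ of bounded type and $G(0)=1$, then $T_m(r)$ is finite for every $r$, by (2.1). In $\mathbf C^n$, conversely, a numerator and a denominator can be chosen with growth controlled by the characteristic; see [Mi, Ku] and the survey [Kh]. We show that this converse fails on $\ell^2$ for every superpolynomial rate of growth.

The negligible family is replaced by finite sets of nearly orthogonal vectors on which polynomials of low degree average to zero. We use the vectors of DeVore [DV], multiplied by suitable phases.

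**6.1 Lemma.** *Let $q$ be a prime and $1\le k<q$. There is a set $V$ of $q^{k+1}$ unit vectors in $\mathbf C^{q^2}$ with the following properties.*

(i) *$\sum_{v\in V}P(v)=0$ for every homogeneous polynomial $P$ of degree $d$, where $1\le d\le k$.*

(ii) *If $\|x\|^2\le q/(8k)$, then $|\langle x,v\rangle|\ge1/2$ for at most $8\|x\|^2$ elements of $V$.*

*Proof.* Index an orthonormal basis by $\mathbf F_q\times\mathbf F_q$, and put $\chi(c)=e^{2\pi ic/q}$. For each polynomial $p$ over $\mathbf F_q$ of degree at most $k$, let $c(p)$ be its coefficient of $t^k$, and define
$$
v_p=q^{-1/2}\chi(c(p))\sum_{t\in\mathbf F_q}e_{(t,p(t))}.
$$
Two distinct polynomials agree at no more than $k$ points, so $|\langle v_p,v_{p'}\rangle|\le k/q$ for $p\ne p'$.

For (i), take the monomial formed from the coordinates $(t_1,s_1),\dots,(t_d,s_d)$. Its value at $v_p$ is $q^{-d/2}\chi(d\,c(p))$ if $p(t_i)=s_i$ for all $i$, and is zero otherwise.

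Choose a monic polynomial $p_0$ of degree $k$ vanishing at all the $t_i$. The interpolation conditions are unchanged on replacing $p$ by $p+cp_0$. Since $1\le d<q$, we have $\sum_c\chi(dc)=0$. So the values sum to zero over each coset of $\mathbf F_qp_0$.

For (ii), suppose there are $n$ such vectors. Their Gram matrix has norm at most $1+nk/q$. Hence
$$
n/4\le\|x\|^2(1+nk/q)\le\|x\|^2+n/8,
$$
and $n\le8\|x\|^2$. $\square$

**6.2 Theorem.** *There is a meromorphic function $m$ on $\ell^2$, analytic at $0$ and satisfying $T_m(r)=O(\omega(r))$, with the following property. Every nonzero entire function $g$ for which $gm$ is entire is unbounded on every ball of radius greater than $1$.*

*Proof.* For each $k\ge1$, choose a prime $q_k>8k$, and put $r_k=(q_k/(8k))^{1/2}$. We take $q_k$ so large that
$$
q_k^{k+1}\le2^{-k}\omega(r)/r,\qquad r\ge r_k.
$$
This is possible because the left side is $(8k)^{k+1}r_k^{2k+2}$.

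Write $\ell^2$ as the orthogonal sum of spaces $H_k$ of dimension $q_k^2$, and let $V_k\subset H_k$ be given by Lemma 6.1. Enumerate $\bigcup V_k$ as $v_1,v_2,\dots$. This sequence tends weakly to $0$, so Lemma 2.1 applies to
$$
m(x)=\sum_{j=1}^\infty\frac{2^{-j}}{1-\langle x,v_j\rangle}.
$$

Let $\|x\|\le r$, and count the indices with $|\langle x,v_j\rangle|\ge1/2$. By Lemma 6.1(ii) and orthogonality, the blocks with $r_k\ge r$ contribute at most $8r^2$ in all. The other blocks contain at most $\omega(r)/r$ vectors in all. Thus (2.4) holds, and $T_m(r)=O(\omega(r))$.

Suppose $g$ and $gm$ are entire, and $|g|\le M$ on $B(a,r)$ with $r>1$. Let $b\in B(a,r-1)$ have only finitely many nonzero blocks. Then $|g|\le M$ on $B(b,\rho)$ for some $\rho>1$. So the Taylor terms $P_d$ of $g$ at $b$ satisfy $\|P_d\|\le M\rho^{-d}$.

For large $k$ and $v\in V_k$, we have $\langle b+v,v\rangle=1$, and hence $g(b+v)=0$. Average the Taylor series over $V_k$. By Lemma 6.1(i),
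$$
|g(b)|\le M\sum_{d>k}\rho^{-d}.
$$
Letting $k\to\infty$ gives $g(b)=0$. Such points $b$ are dense in $B(a,r-1)$, so $g\equiv0$. $\square$

## 7. Other cases of the problem

The function of Theorem 6.2 does have entire denominators, though none of bounded type. More generally, Weierstrass convergence factors dispose of countably many hyperplanes in any Banach space. So the uncountable index set in Theorem 4.1 is essential.

**7.1 Theorem.** *Let $D=\sum_{n\ge1}D_n$ be a locally finite sum of divisors on a Banach space. If each $D_n$ is defined by an entire function of bounded type, then $D$ is principal.*

*Proof.* After a translation, we may assume that $D_n$ is defined by $g_n$ with $g_n(0)=1$. Let $\sum_{k\ge1}P_{n,k}$ be the Taylor series of $\log g_n$ at $0$. Put
$$
U_n=\{x:\|x\|\le n,\ g_n(\lambda x)\ne0\text{ for }|\lambda|\le2\}.
$$
Let $M_n$ be the supremum of $\log|g_n|$ on the closed ball of radius $2n$.

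For $x\in U_n$, Carathéodory's inequality, applied to $\log g_n(\lambda x)$, gives $|P_{n,k}(x)|\le2M_n2^{-k}$. Hence some partial sum $h_n$ of the Taylor series satisfies $|g_ne^{-h_n}-1|\le2^{-n}$ on $U_n$.

By local finiteness and the compactness of $\{\lambda x:|\lambda|\le2\}$, each point $x$ has a neighborhood contained in $U_n$ for all large $n$. Therefore $\prod g_ne^{-h_n}$ converges locally uniformly and defines $D$. $\square$

The second summand in the model of the introduction is essential as well.

**7.2 Theorem.** *For any set $\Gamma$, every meromorphic function on $c_0(\Gamma)$ is a quotient of entire functions.*

*Proof.* We may assume that $m$ is analytic at $0$. By Josefson's observation [Jo], there is a countable set $A\subset\Gamma$ such that $m=m\circ\pi$ near $0$, where $\pi$ is the coordinate projection onto $c_0(A)$.

The restriction of $m$ to $c_0(A)$ is meromorphic, since its local denominators do not vanish identically along lines through $0$. By Patyi's theorem, this restriction is a quotient $F/G$ of entire functions. The identity $(G\circ\pi)m=F\circ\pi$ holds near $0$, and hence everywhere. $\square$

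Two cases are beyond these methods. The first is that of a separable space without the bounded approximation property. There Theorems 5.6 and 7.1 cover functions of finite order, and functions whose polar divisor is a countable sum of divisors of finite order, but we do not know the answer for an arbitrary meromorphic function. The second is that of $\ell^\infty$. Its dual carries a counterexample by Theorem 4.4, but $\ell^\infty$ itself contains no negligible family of nonzero vectors, since its countably many coordinates separate points. Is every meromorphic function on $\ell^\infty$ a quotient of entire functions?
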